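\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\C}{\mathbb C}
\newcommand{\fA}{\mathsf A}
\newcommand{\fE}{\mathsf E}
\newcommand{\fD}{\mathsf D}
\newcommand{\fF}{\mathsf F}
\newcommand{\fW}{\mathfrak W}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ch}{\operatorname{Ch}}
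\newcommand{\dem}{\operatorname{dem}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\freeze}{\operatorname{freeze}}
\newcommand{\Split}{\operatorname{split}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\braid}{\operatorname{braid}}

\title{Two-Forms along Weaves and the Splitting of\\ Double Bott--Samelson Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mizuno showed that the open endpoint stratum of a double Bott--Samelson cell is
a cluster localization of the cell, and that it is quasi-cluster isomorphic to
the product of a double Bruhat cell and two braid varieties. We give a shorter
proof of the full theorem. We use the same mutations, but compute neither the
intermediate quivers nor the monomials by which the variables get rescaled. The
exchange matrix is recovered from its two-form, which changes by one explicit
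term at each trivalent vertex of a weave. The monomials are controlled by the
regularity of cluster variables. The argument is uniform in the Lie type, and its
only matrix computation takes place in \(\mathrm{SL}_2\).
\end{abstract}

\section{Introduction}

\subsection{Background}

Fix a simply connected complex semisimple group \(G\). Shen--Weng \cite{SW}
attached to two positive braids \(p,q\) the double Bott--Samelson cell
\(\Conf(p,q)\), a space of pairs of flag chains whose ends are in general
position. Its coordinate ring is a cluster algebra whose initial variables are
generalized minors. For reduced braids one recovers the double Bruhat cells and
the cluster structures of \cite{BFZ}.

The braid variety \(X(p)\) parametrizes single flag chains with both ends fixed.
Casals--Gorsky--Gorsky--Le--Shen--Simental \cite{CGGLSS} constructed a seed on it
from each Demazure weave, using Lusztig cycles and their intersection numbers.
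Galashin--Lam--Sherman-Bennett \cite{GLSB} gave a construction by Deodhar
geometry, and the two were shown to agree in \cite{CGGSSS}. We work with the weave
seeds throughout.

\subsection{Main result}

Write \(u,v\) for the Demazure products of \(p,q\). On an open subset
\(\Conf(p,q)_{u,v}\) of the cell, the ends of the two chains have relative
positions \(u\) and \(v\). There is an isomorphism
\begin{equation}\label{eq:split}
 \Split:\Conf(p,q)_{u,v}\xrightarrow{\ \sim\ }
 \Conf(u,v)\times X(p)\times X(q^{\op}),
\end{equation}
described in Section~\ref{sec:split}. Mizuno proved the following theorem, and
deduced from it a case of the splicing conjecture of \cite{GKSS}.

\begin{theorem}[{\cite[Theorem~1.1]{Miz}}]\label{thm:main}
The cluster structure on \(\Conf(p,q)\) contains a seed \(\Sigma\), with variables
\(A_j\), that has a set \(S\) of mutable vertices for which the following hold.
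\begin{enumerate}
\item \(\cA(\freeze_S\Sigma)=\cU(\freeze_S\Sigma)=\cO(\Conf(p,q)_{u,v})\).
\item \(\cA(\freeze_S\Sigma)=\cA(\Sigma)[A_s^{-1}\mid s\in S]\), so the freezing
is a cluster localization in the sense of \cite{Mul}.
\item The map \eqref{eq:split} is a quasi-cluster isomorphism from
\(\freeze_S\Sigma\) to the product cluster structure. The pullback of every cluster
variable of \(X(p)\) or \(X(q^{\op})\) is a cluster variable of \(\freeze_S\Sigma\).
\end{enumerate}
\end{theorem}

The seed \(\Sigma\) is reached by mutating along weaves for \(p\) and \(q^{\op}\).
The work lies in recognizing the weave seeds inside it. In \cite{Miz} this is done
by two inductions. One follows every entry of the exchange matrix and matches it
with Lusztig cycles and their intersections. It requires a separate calculation for
each kind of braid move, and those of types \(B_2\) and \(G_2\) are left to the
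reader. The other follows every cluster variable, with explicit Cartan corrections.
We replace these inductions \cite[Sections~4.3 and~5.1--5.3]{Miz} by two
observations.

First, an exchange matrix is encoded by a two-form that mutation does not change.
So nothing has to be checked at a braid move. At a contraction \(ii\to i\), a single
identity (Lemma~\ref{lem:delete}) computes both the change of the Shen--Weng form
and the contribution to the weave form. Hence the forms on the two sides of
\eqref{eq:split} differ only by frozen terms.

Second, the variables need only be followed up to unspecified monomials. The
variables created at the contractions and the weave variables are related by a
unitriangular monomial substitution. Each family is part of a cluster on a variety
on which the other family is regular, and this forces the substitution to be the
identity (Proposition~\ref{prop:variables}).

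In particular, we never use the formulas that propagate Lusztig cycles. Apart from
standard facts on flags and mutations, the inputs are the theorems of \cite{SW} and
\cite{CGGLSS} that set up the two cluster structures. They are stated as
Theorems~\ref{thm:SW} and~\ref{thm:weave}, and both are also inputs to \cite{Miz}.

\subsection{Relation with earlier work}

The mutation sequence is Mizuno's. The short arguments for
Proposition~\ref{prop:split} and Lemma~\ref{lem:stratum}, and the passage from (3)
to (1) and (2), also follow \cite{Miz}; we include them in full. The two-form of a
seed comes from \cite{GSV,FG}. Forms that are sums of local terms along flag chains
appear in \cite{GS,Mel,CGGS}. In \cite{GLSB} the exchange matrix is defined by such
a form, built from torus-valued functions, and the cluster variables are singled
out among the characters of a torus by their zeros and poles, an idea credited
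there to Speyer. Both of our observations are indebted to that viewpoint.
Proposition~\ref{prop:weave} is close to the comparison of weave and Deodhar forms
made for double inductive weaves in \cite{CGGSSS}. We prove it directly, for all
weaves, and use no result of \cite{GLSB} or \cite{CGGSSS}.

\section{Basic setup}

\subsection{Groups and flags}

Let \(B_\pm=HU_\pm\) be opposite Borel subgroups of \(G\), and let \(W\) be the Weyl
group. For \(i\in I\) we have the simple root \(\alpha_i\), coroot
\(\alpha_i^\vee\), reflection \(s_i\) and fundamental weight \(\varpi_i\). Put
\(c_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle\), and fix positive integers \(d_i\)
with \(d_ic_{ij}=d_jc_{ji}\). Then \((\alpha_i^\vee,\alpha_j^\vee):=d_ic_{ij}\) is a
\(W\)-invariant symmetric form on cocharacters. Fix a pinning
\(\varphi_i:\mathrm{SL}_2\to G\), with transposition \(g\mapsto g^{\mathsf t}\), and put
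\[
 B_i(z):=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad \dot s_i:=B_i(0).
\]
Products along reduced words define \(\dot w\) for all \(w\in W\).

A \emph{decorated flag} is a point \(\fA=gU_+\) of \(G/U_+\). Its underlying flag is
\(\pi(\fA)=gB_+\), and \(H\) acts on it from the right. A pair \((gU_+,g'U_+)\) has
\emph{position} \(w\) if \(g^{-1}g'\in B_+\dot wB_+\), and is \emph{\(w\)-compatible}
if \(g^{-1}g'\in U_+\dot wU_+\). A \emph{chain} of type \(\bp=p_1\cdots p_m\) is a
sequence \((\fA^0,\dots,\fA^m)\) in which each \((\fA^{t-1},\fA^t)\) is
\(s_{p_t}\)-compatible. Let \(\Ch(\bp)\) be the variety of such chains. The
following are standard consequences of the Bruhat decomposition; see
\cite[Section~2]{SW}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item A chain is determined by \(\fA^0\) and its underlying flags. If \((\fA,\fA')\)
is \(s_i\)-compatible, so is \((\fA h,\fA's_i(h))\) for \(h\in H\).
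\item The chains starting at \(gU_+\) are given by
\(\fA^t=gB_{p_1}(y_1)\cdots B_{p_t}(y_t)U_+\) with \(y\in\C^m\). Thus
\(\Ch(\bp)\cong G\times^{U_+}\C^m\). The position of \((\fA^0,\fA^m)\) is at most
the Demazure product \(\dem(\bp)\), with equality on a dense open set.
\item If \(\bp\) is a reduced word for \(w\), taking the two ends identifies
\(\Ch(\bp)\) with the variety of \(w\)-compatible pairs.
\end{enumerate}

For \(\fE=eU_+\) and \(\fA=gU_+\) with \(e^{\mathsf t}g\in U_-HU_+\), let
\([\fE,\fA]\in H\) be the middle factor. Then
\[
 [\fE,\fA]=[\fA,\fE],\qquad [\fE,\fA h]=[\fE,\fA]\,h .
\]
The function \(\varpi_i([\fE,\fA])\) is a principal generalized minor of
\(e^{\mathsf t}g\). It is linear in \(g\xi_i\), where \(\xi_i\) is a highest weight
vector of weight \(\varpi_i\).

\subsection{Two-forms of torus-valued functions}

Let \(K\) be the function field of a complex variety. For \(g,h\in H(K)\) put
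\[
 \{g,h\}:=\frac12\sum_{i,j\in I}d_ic_{ij}\,\dlog\varpi_i(g)\wedge\dlog\varpi_j(h).
\]
This pairing is bimultiplicative, alternating and \(W\)-invariant. For cocharacters
\(\lambda,\mu\) we have
\(\{\lambda(x),\mu(y)\}=\frac12(\lambda,\mu)\dlog x\wedge\dlog y\).

A sequence \(g=(g_0,\dots,g_m)\) in \(H(K)\) has \emph{type} \(\bp\) if
\(g_t/g_{t-1}\in\alpha_{p_t}^\vee(K^\times)\) for all \(t\). We set
\[
 \Theta(g):=\sum_{t=1}^m\{g_t,g_{t-1}\}.
\]
Suppose that \(p_r=p_{r+1}=i\), and let \(z\in K^\times\). Define
\begin{equation}\label{eq:zeta}
 \zeta_{r+1}:=\alpha_i^\vee(z),\qquad
 \zeta_t:=s_{p_t}(\zeta_{t-1})\quad(r+1<t\le m).
\end{equation}
The \emph{contraction of \(g\) with parameter \(z\)} is the sequence
\(g':=(g_0,\dots,g_{r-1},\,g_{r+1}/\zeta_{r+1},\dots,g_m/\zeta_m)\).

\begin{lemma}[Contraction identity]\label{lem:delete}
If \(g\) has type \(\bp\), then
\[
 \Theta(g)-\Theta(g')=\{\zeta_m,g_m\}
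 +\bigl\{g_{r+1}/g_{r-1},\ \alpha_i^\vee(z)\,g_r/g_{r-1}\bigr\}.
\]
\end{lemma}

\begin{proof}
Let \(t>r+1\). The reflection \(s_{p_t}\) exchanges \(\zeta_{t-1}\) and \(\zeta_t\)
and inverts \(g_t/g_{t-1}\). By \(W\)-invariance, \(\{\zeta_t,\zeta_{t-1}\}=0\) and
\(\{g_t/g_{t-1},\zeta_{t-1}\zeta_t\}=0\). Hence
\[
 \{g_t,g_{t-1}\}-\{g_t/\zeta_t,\,g_{t-1}/\zeta_{t-1}\}
 =\{g_t,\zeta_{t-1}\}+\{\zeta_t,g_{t-1}\}
 =\{\zeta_t,g_t\}-\{\zeta_{t-1},g_{t-1}\}.
\]
Summing over \(t\), we find that \(\Theta(g)-\Theta(g')-\{\zeta_m,g_m\}\) equals
\[
 \{g_{r+1},g_r\}+\{g_r,g_{r-1}\}-\{g_{r+1}/\zeta_{r+1},g_{r-1}\}
 -\{\zeta_{r+1},g_{r+1}\}.
\]
This is the expansion of the last bracket in the statement.
\end{proof}

\subsection{Seeds}

A \emph{seed} \(\Sigma\) in \(K\) has a finite set of vertices \(j\), each mutable or
frozen, with multipliers \(d_j\in\mathbb Z_{>0}\) and algebraically independent
variables \(A_j\in K\). It also has a rational matrix \(\varepsilon\) with
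\(d_j\varepsilon_{jk}=-d_k\varepsilon_{kj}\), where \(\varepsilon_{jk}\) is an
integer unless \(j\) and \(k\) are both frozen. For mutable \(k\) put
\(M_k^\pm:=\prod_jA_j^{\max(\pm\varepsilon_{kj},0)}\) and \(X_k:=M_k^+/M_k^-\). The
mutation \(\mu_k\) replaces \(A_k\) by
\begin{equation}\label{eq:mutation}
 A_k^{-1}M_k^-(1+X_k)
\end{equation}
and applies the usual rule to all entries of \(\varepsilon\), including those between
frozen vertices. In the cluster algebra \(\cA(\Sigma)\) and the upper cluster
algebra \(\cU(\Sigma)\), frozen variables are inverted. Both constructions turn a
disjoint union of seeds into a tensor product.

Given the variables and multipliers, the matrix \(\varepsilon\) is equivalent to the form
\[
 \omega_\Sigma:=\frac12\sum_{j,k}d_j\varepsilon_{jk}\,\dlog A_j\wedge\dlog A_k .
\]
The terms involving a mutable \(A_k\) add up to \(d_k\dlog A_k\wedge\dlog X_k\). We have
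\(\omega_{\mu_k\Sigma}=\omega_\Sigma\) \cite{GSV,FG}: under \(\mu_k\) those terms
change by \(d_k\dlog M_k^+\wedge\dlog M_k^-\), and the others by its negative.

An isomorphism of varieties is \emph{quasi-cluster} for seeds \(\Sigma,\Sigma'\) on
its two sides if it identifies their groups of frozen Laurent monomials, matches
their mutable variables up to this group, and matches \(X_k\) with \(X'_k\) for all
mutable \(k\) \cite{Fra}, \cite[Definition~3.3]{GKSS}.

\begin{definition}\label{def:equiv}
Let \(\Sigma,\Sigma'\) be seeds in \(K\) with the same mutable vertices, frozen
vertices and multipliers, and let \(F\) be a set of frozen vertices. We write
\(\Sigma\sim_F\Sigma'\) if the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The families \((A_f)_{f\in F}\) and \((A'_f)_{f\in F}\) generate the same
subgroup \(P\subset K^\times\), and \(A'_j\in A_jP\) for all \(j\).
\item \(\omega_\Sigma-\omega_{\Sigma'}\) is a constant linear combination of forms
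\(\dlog A_j\wedge\dlog A_k\) with \(j,k\) frozen.
\end{enumerate}
\end{definition}

This is an equivalence relation. It survives freezing more vertices and enlarging \(F\).

\begin{lemma}\label{lem:equiv}
If \(\Sigma\sim_F\Sigma'\) and \(k\) is mutable, then \(X_k=X'_k\) and
\(\mu_k\Sigma\sim_F\mu_k\Sigma'\). Consequently \(\cA(\Sigma)=\cA(\Sigma')\) and
\(\cU(\Sigma)=\cU(\Sigma')\).
\end{lemma}

\begin{proof}
By (a), the \(\C\)-span \(V\) of the \(\dlog A_j\) with \(j\ne k\) is the same for
both seeds, and it contains \(\dlog(A'_k/A_k)\). Reducing (b) modulo
\(\bigwedge^2V\) gives \(\dlog X_k=\dlog X'_k\). Both \(X_k\) and \(X'_k\) are Laurent
monomials in the \(A_j\), so they are equal. Comparing exponents gives
\(\varepsilon_{kj}=\varepsilon'_{kj}\) for \(j\notin F\). So the two new variables
\eqref{eq:mutation} agree up to \(P\), and the forms have not changed. By
iteration, corresponding clusters always agree up to \(P\), which gives the last
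assertion.
\end{proof}

The next lemma is standard; compare \cite{GLS}.

\begin{lemma}[Regular monomials]\label{lem:monomial}
Suppose that \(A_k\) is not invertible in \(\cU(\Sigma)\). If
\(\prod_jA_j^{n_j}\in\cU(\Sigma)\), then \(n_k\ge0\).
\end{lemma}

\begin{proof}
The vertex \(k\) is mutable, and \(X_k\ne1\), since otherwise \(2/A_k\) would be a
cluster variable. So \(1+X_k\) is a nonunit of the Laurent ring of \(\mu_k\Sigma\).
The given monomial is a unit of that ring times \((1+X_k)^{n_k}\).
\end{proof}

\section{Decomposition of flag configurations}

From now on we fix words \(\bp,\bq\) for \(p,q\), of lengths \(m,n\), and reduced
words \(\bu,\bv,\bD\) for \(u,v\) and the longest element \(w_0\). The superscript
\(\op\) reverses a word.

\subsection{The varieties}

We transpose the minus chain of \cite{SW,Miz}, so that both chains lie in
\(G/U_+\). The double Bott--Samelson cell then reads
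\[
 Y=\Conf(\bp,\bq):=G\backslash\bigl\{(\fA^\bullet,\fE^\bullet)\in
 \Ch(\bp)\times\Ch(\bq^{\op})\bigm|
 [\fE^n,\fA^0]\text{ and }[\fE^0,\fA^m]\text{ are defined}\bigr\},
\]
where \(g\) acts by \(g\) on \(\fA^\bullet\) and by \((g^{\mathsf t})^{-1}\) on
\(\fE^\bullet\). The \(t\)-th minus flag of those papers is
\((\fE^{n-t})^{\mathsf t}\). Their transposition
\(\Conf(\bp,\bq)\cong\Conf(\bq^{\op},\bp^{\op})\) becomes the \emph{swap} of the two
chains. Each point of \(Y\) has exactly one representative with \(\fA^0=U_+\) and
\(\pi(\fE^n)=B_+\), which we call its \emph{normal form}.

The stratum \(Y^\circ=\Conf(\bp,\bq)_{u,v}\) is the open set where \((\fA^0,\fA^m)\)
has position \(u\) and \((\fE^0,\fE^n)\) has position \(v^{-1}\). The braid variety is
\[
 X(\bp):=\{\fA^\bullet\in\Ch(\bp)\mid \fA^0=U_+,\ \pi(\fA^m)=\dem(\bp)B_+\}.
\]

\subsection{The splitting map}\label{sec:split}

For a point of \(Y^\circ\) in normal form, \(\pi(\fA^m)=\nu\dot uB_+\) for a unique
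\(\nu\in U_+\cap\dot uU_-\dot u^{-1}\). Let \(\braid_+\) send the point to
\(\nu^{-1}\fA^\bullet\in X(\bp)\), and let \(\braid_-:Y^\circ\to X(\bq^{\op})\) be the
swap followed by \(\braid_+\). Let \(\red:Y^\circ\to\Conf(\bu,\bv)\) replace the chains
by the unique chains of types \(\bu\) and \(\bv^{\op}\) with the same \(\fA^0\),
\(\pi(\fA^m)\), \(\fE^0\) and \(\pi(\fE^n)\).

\begin{proposition}\label{prop:split}
The map \(\Split:=(\red,\braid_+,\braid_-)\) in \eqref{eq:split} is an isomorphism.
\end{proposition}

\begin{proof}
The maps \(\braid_\pm\) translate the two chains of a representative by elements
\(g_\pm\in G\). These are regular functions of \(\fA^0\), \(\pi(\fA^m)\), \(\fE^0\)
and \(\pi(\fE^n)\), all of which \(\red\) retains. The inverse therefore sends
\((c,x_+,x_-)\) to the class of \((g_+^{-1}x_+,g_-^{-1}x_-)\), with \(g_\pm\) computed
from the normal form of \(c\).
\end{proof}

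\subsection{Invariant functions}

An \emph{invariant} is a \(G\times G\)-invariant rational function on
\(\Ch(\bp)\times\Ch(\bq^{\op})\). By (F2), this is the same as a
\(U_+\times U_+\)-invariant rational function on the affine space \(\C^{m+n}\) where
\(\fA^0=\fE^0=U_+\). By (F3), forgetting the parts of type \(\bD\) identifies
\[
 \widetilde Y:=X(\bp\bD)\times X(\bq^{\op}\bD)
\]
with the open subset of \(\C^{m+n}\) where \(\pi(\fA^m)\) and \(\pi(\fE^n)\) have
position \(w_0\) relative to \(\dot w_0B_+\). So an invariant is a rational function
both on \(Y\) and on \(\widetilde Y\).

\begin{lemma}\label{lem:invariant}
An invariant is regular on \(Y\) if and only if it is regular on \(\widetilde Y\). A
nonconstant invariant is a unit on neither.
\end{lemma}

\begin{proof}
The set where an invariant is regular is stable under the group. A generic
translation puts two flags in general position. Hence the open subset of
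\(\Ch(\bp)\times\Ch(\bq^{\op})\) defining \(Y\) meets every \(G\times G\)-orbit, and
\(\widetilde Y\) meets every \(U_+\times U_+\)-orbit in \(\C^{m+n}\). Each of the two
regularity conditions thus says that the invariant is a polynomial on
\(\C^{m+n}\). An invertible polynomial is constant.
\end{proof}

\section{Mutation sequences along weaves}

\subsection{The Shen--Weng seed}

Consider the \(H\)-valued rational functions
\[
 a_t:=[\fE^n,\fA^t]\quad(0\le t\le m),\qquad b_t:=[\fE^t,\fA^m]\quad(0\le t\le n)
\]
on \(Y\). Since \(B_i(z)\) fixes \(\xi_j\) for \(j\ne i\), the sequences \(a\) and
\(b\) have types \(\bp\) and \(\bq^{\op}\). Color the steps of the list
\(a_0,\dots,a_m=b_n,\dots,b_0\) by the letters of \(\bp\bq\). A \emph{string} of color
\(i\) is a maximal interval of the list with no step of color \(i\). The vertices of
the seed \(\Sigma(\bp,\bq)\) are the strings. A string of color \(i\) has multiplier
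\(d_i\), and its variable is the common value of \(\varpi_i\) on it. The frozen
variables are the \(\varpi_i(a_0)\) and \(\varpi_i(b_0)\).

The exchange matrix is a sum over the letters. Consider a letter \(i\) of \(\bp\),
with strings \(L,R\) of color \(i\) on its left and right, and write \(j\) for the
string of color \(j\ne i\) passing it. This letter contributes
\(\varepsilon_{LR}=-1\) and \(\varepsilon_{jL}=-\varepsilon_{jR}=c_{ji}/2\). The form of
this contribution is
\[
 \dlog(A_R/A_L)\wedge\Bigl(d_i\dlog A_L+\frac12\sum_{j\ne i}d_ic_{ij}\dlog A_j\Bigr)
 =\{a_t,a_{t-1}\},
\]
where \(t\) is the position of the letter. Letters of \(\bq\) contribute with the
opposite sign. Thus
\begin{equation}\label{eq:SWform}
 \omega_{\Sigma(\bp,\bq)}=\Theta(a)+\Theta(b).
\end{equation}
In particular, the swap identifies \(\Sigma(\bp,\bq)\) with
\(\Sigma(\bq^{\op},\bp^{\op})\).

\begin{theorem}[{\cite[Theorems~2.30, 3.45, 4.13 and Propositions~3.7, 3.25]{SW}}]
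\label{thm:SW}\leavevmode
\begin{enumerate}
\item The variety \(Y\) is affine, and
\(\cO(Y)=\cA(\Sigma(\bp,\bq))=\cU(\Sigma(\bp,\bq))\).
\item Let \(\bp'\) differ from \(\bp\) by a braid move, and identify \(\Ch(\bp')\)
with \(\Ch(\bp)\) by \textup{(F3)}. Then \(\Sigma(\bp',\bq)\) is obtained from
\(\Sigma(\bp,\bq)\) by mutations and a relabeling.
\end{enumerate}
\end{theorem}

\subsection{The weave seed}

A \emph{Demazure weave} \(\fW:\bp\to\bu\) is a sequence of braid moves and
contractions \(ii\to i\) leading from \(\bp\) to \(\bu\); one always exists. It is
drawn from top to bottom as a planar graph with colored edges and one vertex for each
move. The intermediate words are its \emph{slices}. Let \(T(\fW)\) be the set of
contractions, that is, of trivalent vertices. We write \(\tau<\sigma\) if \(\tau\) is
above \(\sigma\), and put \(d_\sigma:=d_i\) if \(\sigma\) has color \(i\).

Each \(\sigma\in T(\fW)\) has a \emph{Lusztig cycle} \(\gamma_\sigma\), an
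\(\mathbb N\)-valued function on the edges. It vanishes above \(\sigma\). On the slice
just below \(\sigma\) it is \(1\) on the output of \(\sigma\) and \(0\) elsewhere. At
each lower vertex, its values on the outputs are computed from those on the inputs by
a fixed rule, whose form we do not need.

For a row \(\mathbf e=(e_1,\dots,e_l)\) of adjacent edges with colors
\(j_1,\dots,j_l\), put \(\beta_r:=s_{j_1}\cdots s_{j_{r-1}}\alpha_{j_r}^\vee\) and
\[
 \Omega_{\mathbf e}:=\frac12\sum_{r<s}(\beta_r,\beta_s)\,e_r\wedge e_s .
\]
Here \(e\wedge f\) is the skew form
\((\gamma,\gamma')\mapsto\gamma(e)\gamma'(f)-\gamma(f)\gamma'(e)\). For a trivalent
vertex \(\sigma\) with left input \(e\), right input \(f\) and output \(o\), put
\(\sharp_\sigma:=d_\sigma(e\wedge f+f\wedge o+o\wedge e)\). The exchange matrix of
\(\fW\) is defined by letting \(d_\sigma\varepsilon_{\sigma\tau}\) be the value at
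\((\gamma_\sigma,\gamma_\tau)\) of
\begin{equation}\label{eq:weavematrix}
 \sum_{\text{trivalent vertices}}\sharp\;
 +\sum_{\text{braid vertices}}
   (\Omega_{\mathrm{outputs}}-\Omega_{\mathrm{inputs}})\;
 -\;\Omega_{\mathrm{bottom\ slice}} .
\end{equation}
This is the intersection matrix of \cite{CGGLSS}, with the overall sign chosen as in
\cite[Section~4.2]{Miz}. Those papers write it using the dual cycle
\(e\mapsto(d_e/d_\sigma)\gamma_\sigma(e)\) in the first argument, where \(d_e\) is the
multiplier of the color of \(e\). The vertex \(\sigma\) is frozen if \(\gamma_\sigma\)
is nonzero on the bottom slice.

\begin{theorem}[{\cite[Theorems~1.1 and~5.12, Sections~5 and~6]{CGGLSS}}]
\label{thm:weave}
There are functions \(x_\sigma\) on \(X(\bp)\), for \(\sigma\in T(\fW)\), with the
following properties. Put \(u_e:=\prod_\sigma x_\sigma^{\gamma_\sigma(e)}\) for each
edge \(e\).
\begin{enumerate}
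\item For generic \(\fA^\bullet\in X(\bp)\), the regions of \(\fW\) carry decorated
flags, those along the top being \(\fA^0,\dots,\fA^m\). If \(\fF\) and \(\fF'\) lie to
the left and right of an edge \(e\) of color \(i\), then
\((\fF,\fF'\alpha_i^\vee(u_e)^{-1})\) is \(s_i\)-compatible.
\item The \(x_\sigma\) and the matrix above form a seed \(\Sigma_\fW\) with
\(\cO(X(\bp))=\cA(\Sigma_\fW)=\cU(\Sigma_\fW)\). Its mutation class does not depend on
\(\fW\).
\end{enumerate}
\end{theorem}

This is the cluster structure on \(X(p)\). For nonsimple \(G\), one applies the
theorem to each simple factor.

\subsection{Contractions and the sweep}

Suppose that \(p_r=p_{r+1}=i\), and let \(\bp'\) be the contracted word. Write three
consecutive members of a chain as
\[
 \fA^{r-1}=gU_+,\qquad \fA^r=gB_i(y)U_+,\qquad \fA^{r+1}=gB_i(y)B_i(z)U_+ .
\]
In \(\mathrm{SL}_2\), the first column of \(B_i(y)B_i(z)\) is
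\begin{equation}\label{eq:SL2}
 \binom{yz-1}{z}=z\binom{y}{1}-\binom10=z\binom{y-z^{-1}}{1}.
\end{equation}
By the last expression, \((\fA^{r-1},\fA^{r+1}\alpha_i^\vee(z)^{-1})\) is
\(s_i\)-compatible when \(z\ne0\). This property determines \(z\), so \(z\) is a
\(G\)-invariant rational function on \(\Ch(\bp)\). With \(\zeta_t\) as in
\eqref{eq:zeta}, (F1) shows that
\begin{equation}\label{eq:newchain}
 (\fA^0,\dots,\fA^{r-1},\ \fA^{r+1}\zeta_{r+1}^{-1},\dots,\fA^m\zeta_m^{-1})
\end{equation}
is a chain of type \(\bp'\). On underlying flags we have only forgotten
\(\pi(\fA^r)\). We obtain dominant rational maps
\(\Ch(\bp)\dashrightarrow\Ch(\bp')\) and \(Y\dashrightarrow\Conf(\bp',\bq)\). We pull
back functions and seeds along them without changing notation. Below,
\(\sqcup\,(z)\) adjoins an isolated frozen vertex with variable \(z\).

\begin{lemma}[One contraction]\label{lem:contraction}
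Let \(k\) be the string of color \(i\) consisting of \(a_r\). Mutation at \(k\)
produces the variable \(z\), and
\begin{equation}\label{eq:step}
 \omega_{\Sigma(\bp,\bq)}-\omega_{\Sigma(\bp',\bq)}=\{\zeta_m,b_0\}.
\end{equation}
Moreover, \(\freeze_{\{k\}}\mu_k\Sigma(\bp,\bq)\sim_{\{k\}}\Sigma(\bp',\bq)\sqcup(z)\).
\end{lemma}

\begin{proof}
Put \(A_\pm:=\varpi_i(a_{r\pm1})\). In \eqref{eq:SWform}, the variable \(A_k\) occurs
only in \(\{a_{r+1},a_r\}+\{a_r,a_{r-1}\}=\{a_r,\alpha_i^\vee(A_-/A_+)\}\). Hence
\(X_k=A_-/A_+\). The middle expression in \eqref{eq:SL2} and the linearity of minors
give \(zA_k=A_-+A_+\). So the new variable is \(z\).

By \eqref{eq:newchain}, the new sequence \(a'\) is the contraction of \(a\) with
parameter \(z\), and \(b'_t=b_t/\zeta_m\) for all \(t\). The last bracket in
Lemma~\ref{lem:delete} is \(\{\alpha_i^\vee(A_+/A_-),\alpha_i^\vee(1+A_+/A_-)\}=0\).
Therefore
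\[
 \Theta(a)-\Theta(a')=\{\zeta_m,a_m\},\qquad
 \Theta(b)-\Theta(b')=\{\zeta_m,b_0\}-\{\zeta_m,b_n\},
\]
the second equality by direct expansion. Since \(a_m=b_n\), this proves
\eqref{eq:step}.

The strings other than \(k\) correspond to the strings of \(\Sigma(\bp',\bq)\), and
corresponding variables agree up to powers of \(z\). The right side of
\eqref{eq:step} involves only \(z\) and frozen variables. These are the two conditions
of Definition~\ref{def:equiv}.
\end{proof}

Given a weave \(\fW:\bp\to\bu\), we carry a generic chain down through its slices,
using (F3) at braid moves and \eqref{eq:newchain} at contractions. For
\(\sigma\in T(\fW)\), let \(z_\sigma\) be the parameter \(z\) of that contraction, and
let \(\kappa_\sigma\) be the last of its elements \(\zeta_t\). Put
\[
 \eta_\sigma:=\prod_{\tau<\sigma}\kappa_\tau,\qquad
 \eta_\fW:=\prod_{\tau\in T(\fW)}\kappa_\tau .
\]
All of these are \(G\)-invariant rational functions on \(\Ch(\bp)\). Braid moves do
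not change the ends of a chain. So the chain just above \(\sigma\) ends in
\(\fA^m\eta_\sigma^{-1}\), and the chain at the bottom ends in \(\fA^m\eta_\fW^{-1}\).

Now fix any weaves \(\fW_+:\bp\to\bu\) and \(\fW_-:\bq^{\op}\to\bv^{\op}\). We apply
\(\fW_+\) to \(\fA^\bullet\) and then \(\fW_-\) to \(\fE^\bullet\), and order
\(T:=T(\fW_+)\sqcup T(\fW_-)\) accordingly. By (F3), the resulting map
\(Y\dashrightarrow\Conf(\bu,\bv)\) is \(\red\).

\begin{proposition}[The sweep]\label{prop:sweep}
There is a seed \(\Sigma\), mutation equivalent to \(\Sigma(\bp,\bq)\), whose vertices
are the strings of \(\Sigma(\bu,\bv)\) and the elements of \(T\), with the following
properties. Each \(\sigma\in T\) is mutable with multiplier \(d_\sigma\), the ratio
\(A_\sigma/z_\sigma\) is a Laurent monomial in the \(z_\tau\) with \(\tau<\sigma\), and
\[
 \freeze_T\Sigma\ \sim_T\ \Sigma(\bu,\bv)\sqcup(z_\sigma)_{\sigma\in T}.
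\]
\end{proposition}

\begin{proof}
We prove the same statement after each move, for the current words \(\bp',\bq'\) and
the set \(T'\) of contractions already made. At the start it is trivial. By the swap
symmetry, it suffices to treat a move \(\bp'\to\bp''\). Let \(\Sigma'\) be the current
seed.

For a braid move, apply to \(\Sigma'\) the mutations and relabeling of
Theorem~\ref{thm:SW}(2). Lemma~\ref{lem:equiv} shows that the relation persists.

For a contraction \(\sigma\), mutate at the string \(k\) of
Lemma~\ref{lem:contraction} and rename it \(\sigma\). Lemma~\ref{lem:equiv} gives
\[
 \freeze_{T'}\mu_k\Sigma'\ \sim_{T'}\
 \mu_k\Sigma(\bp',\bq')\sqcup(z_\tau)_{\tau\in T'} .
\]
In particular, the new variable is \(z_\sigma\) times a Laurent monomial in the
earlier \(z_\tau\); it is never mutated again. Now freeze \(k\) on both sides, add it
to \(T'\), and apply the last assertion of Lemma~\ref{lem:contraction} on the right.
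\end{proof}

We will prove Theorem~\ref{thm:main} for this \(\Sigma\), with \(S\subset T\) the set
of frozen vertices of \(\Sigma_{\fW_+}\sqcup\Sigma_{\fW_-}\).

\section{Cluster coordinates}

\subsection{The two-form}

By (F2), \(G\cdot X(\bp)\) is dense in \(\Ch(\bp)\). So \(G\)-invariant rational
functions on \(\Ch(\bp)\) can be restricted to \(X(\bp)\).

\begin{proposition}\label{prop:weave}
For a weave \(\fW:\bp\to\bu\), the following hold on \(X(\bp)\).
\begin{enumerate}
\item The ratio \(z_\sigma/x_\sigma\) is a Laurent monomial in the \(x_\tau\) with
\(\tau<\sigma\). Its exponents do not change if \(\fW\) is extended by strands on the
right and then by further moves below.
\item Each \(\varpi_i(\eta_\fW)\) is a Laurent monomial in the frozen variables of
\(\Sigma_\fW\).
\item \(\omega_{\Sigma_\fW}=\sum_{\sigma\in T(\fW)}\{\eta_\sigma,\kappa_\sigma\}\).
\end{enumerate}
\end{proposition}

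\begin{proof}
Take a slice with edges \(e_1,\dots,e_l\) of colors \(j_1,\dots,j_l\). Let
\(\fF^0,\dots,\fF^l\) be the decorated flags of its regions, as in
Theorem~\ref{thm:weave}(1), and let \(\fD^\bullet\) be the chain carried down to it.
The two sequences start at \(\fA^0\) and have the same underlying flags. By (F1),
\(\fF^t=\fD^th_t\), where
\begin{equation}\label{eq:h}
 h_0=1,\qquad h_t=s_{j_t}(h_{t-1})\,\alpha_{j_t}^\vee(u_{e_t}).
\end{equation}
The sequence \(h\) has type \(j_1\cdots j_l\). As \(\fF^l=\fA^m\), we have
\(h_l=\eta_\sigma\) just above \(\sigma\) and \(h_l=\eta_\fW\) at the bottom. For a
bottom edge, \(u_e\) involves only frozen variables. This proves (2).

Now take the slice just above a contraction \(\sigma\) of color \(i\), with inputs
\(e=e_r\), \(f=e_{r+1}\) and output \(o\). The slice below has the same regions except
that of \(\fF^r\). By \eqref{eq:newchain}, its sequence \(h'\) is the contraction of
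\(h\) with parameter \(z_\sigma^{-1}\). The recursion \eqref{eq:h} for \(h'\) at the edge
\(o\) reads \(h_{r+1}\alpha_i^\vee(z_\sigma)=s_i(h_{r-1})\alpha_i^\vee(u_o)\). Together
with the recursion for \(h\), this gives
\begin{equation}\label{eq:local}
 h_{r+1}/h_{r-1}=\alpha_i^\vee(u_f/u_e),\qquad
 \alpha_i^\vee(z_\sigma^{-1})\,h_r/h_{r-1}=\alpha_i^\vee(u_f/u_o).
\end{equation}
So \(z_\sigma=u_ou_f^{-1}\varpi_i(h_r/h_{r-1})\). Here \(u_o/x_\sigma\) and
\(u_{e_1},\dots,u_{e_{r+1}}\) are monomials in the earlier \(x_\tau\), and extending the
weave does not affect their exponents. This proves (1).

By bilinearity, \(\omega_{\Sigma_\fW}\) is obtained from \eqref{eq:weavematrix} by
substituting \(\dlog u_e\) for each edge \(e\). We make this substitution from now on.
With \(k_t:=\beta_t(u_{e_t})\), the recursion \eqref{eq:h} gives
\(s_{j_1}\cdots s_{j_t}(h_t)=(k_1\cdots k_t)^{-1}\). By \(W\)-invariance,
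\[
 \{h_t,h_{t-1}\}=\{\alpha_{j_t}^\vee(u_{e_t}),h_{t-1}\}=\{k_1\cdots k_{t-1},k_t\},
 \qquad\text{so}\qquad
 \Omega_{\mathrm{slice}}=\sum_{s<t}\{k_s,k_t\}=\Theta(h).
\]
On the top slice all \(u_e=1\). Hence \(\Omega_{\mathrm{bottom\ slice}}\) is the sum,
over all vertices, of the change \(\Theta(h')-\Theta(h)\) across the vertex.

Across a braid vertex, \(h_l\) is unchanged, and so are the \(k_t\) of the edges that
do not meet the vertex. The product of the remaining \(k_t\) is therefore unchanged as
well. Thus only pairs of edges that both meet the vertex contribute to the change,
which is \(\Omega_{\mathrm{outputs}}-\Omega_{\mathrm{inputs}}\) by \(W\)-invariance.
The braid vertices therefore cancel out of \eqref{eq:weavematrix}.

A contraction \(\sigma\) is left with the contribution
\(\sharp_\sigma+\Theta(h)-\Theta(h')\). Lemma~\ref{lem:delete} and \eqref{eq:local} give
\[
 \Theta(h)-\Theta(h')
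 =\{\kappa_\sigma^{-1},\eta_\sigma\}
  +d_i\dlog(u_f/u_e)\wedge\dlog(u_f/u_o)
 =\{\eta_\sigma,\kappa_\sigma\}-\sharp_\sigma .
\]
This proves (3).
\end{proof}

Let \(\Sigma_\times\) be the pullback of
\(\Sigma(\bu,\bv)\sqcup\Sigma_{\fW_+}\sqcup\Sigma_{\fW_-}\) under \(\Split\). Its
variables are denoted \(A_\ell^\times\) for strings \(\ell\), and \(x_\sigma\) for
\(\sigma\in T\). Theorems~\ref{thm:SW} and~\ref{thm:weave} and
Proposition~\ref{prop:split} give
\begin{equation}\label{eq:product}
 \cA(\Sigma_\times)=\cU(\Sigma_\times)=\cO(Y^\circ).
\end{equation}
The maps \(\braid_\pm\) only translate chains, so they preserve \(G\)-invariant
functions. Hence Proposition~\ref{prop:weave} holds on \(Y\), for both weaves.

Just above \(\sigma\in T(\fW_+)\), the role of \(b_0\) is played by
\(b_0/\eta_\sigma\). By \eqref{eq:step}, the Shen--Weng form decreases at \(\sigma\) by
\(\{\kappa_\sigma,b_0\}+\{\eta_\sigma,\kappa_\sigma\}\). At braid moves it does not
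change, since they are mutations. The same holds along \(\fW_-\), with \(b_0\) replaced
by \(a_0\), which \(\fW_+\) leaves untouched. We sum these terms, using
\(\omega_\Sigma=\omega_{\Sigma(\bp,\bq)}\) and Proposition~\ref{prop:weave}(3):
\begin{equation}\label{eq:forms}
 \omega_\Sigma=\omega_{\Sigma_\times}+\{\eta_{\fW_+},b_0\}+\{\eta_{\fW_-},a_0\}.
\end{equation}

\subsection{The variables}

\begin{proposition}\label{prop:variables}
For every \(\sigma\in T\) we have \(A_\sigma=x_\sigma\), and this function is not
invertible in \(\cO(Y)\).
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:sweep} and~\ref{prop:weave}(1), each of \(A_\sigma\) and
\(x_\sigma\) is \(z_\sigma\) times a Laurent monomial in the earlier \(z_\tau\). In
particular, both are nonconstant invariants.

Extend \(\fW_+\) and \(\fW_-\) to weaves for \(\bp\bD\) and \(\bq^{\op}\bD\), by adding
strands on the right and then moves below. They give a seed \(\widetilde\Sigma\) with
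\(\cU(\widetilde\Sigma)=\cO(\widetilde Y)\). By Proposition~\ref{prop:weave}(1), its
variable at \(\sigma\in T\) is the same monomial in the \(z_\tau\) as \(x_\sigma\).
Thus the invariants \(x_\sigma\) belong to a cluster on \(\widetilde Y\), while the
\(A_\sigma\) belong to a cluster on \(Y\). By Lemma~\ref{lem:invariant}, all of them
are regular and noninvertible on both varieties.

Assume inductively that \(A_\tau=x_\tau\) for \(\tau<\sigma\). Then there are integers
\(n_\tau\) with
\[
 x_\sigma=A_\sigma\prod_{\tau<\sigma}A_\tau^{n_\tau},\qquad
 A_\sigma=x_\sigma\prod_{\tau<\sigma}x_\tau^{-n_\tau}.
\]
Lemma~\ref{lem:monomial} gives \(n_\tau\ge0\) when applied to \(\Sigma\), and
\(n_\tau\le0\) when applied to \(\widetilde\Sigma\).
\end{proof}

\subsection{Cluster localization}

Put \(A_S:=\prod_{s\in S}A_s\).

\begin{lemma}\label{lem:stratum}
We have \(Y^\circ=\{A_S\ne0\}\), and hence \(\cO(Y^\circ)=\cO(Y)[A_S^{-1}]\).
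\end{lemma}

\begin{proof}
For \(s\in S\), the variable \(A_s=x_s\) is frozen in \(\Sigma_\times\). So it has no
zero on \(Y^\circ\).

Conversely, let \(\xi\) be a highest weight vector of weight
\(\rho=\sum_i\varpi_i\). For a point of \(Y\) in normal form write \(\fA^m=gU_+\), and
let \(f\) be the coefficient of \(\dot u\xi\) in the weight decomposition of \(g\xi\).
This is a regular function on \(Y\). At a generic point,
\((\fA^0,\fA^m\eta_{\fW_+}^{-1})\) is \(u\)-compatible, so \(f=\rho(\eta_{\fW_+})\). By
Proposition~\ref{prop:weave}(2), \(f\) is a Laurent monomial in the \(A_s\) with
\(s\in S\). Thus \(f\ne0\) wherever \(A_S\ne0\).

Suppose that \(g\in B_+\dot wB_+\) with \(w<u\). The weights of \(g\xi\) are then at
least \(w\rho\) in the dominance order, and \(w\rho>u\rho\), so \(f=0\). By (F2), the
ends of \(\fA^\bullet\) therefore have position \(u\) wherever \(A_S\ne0\). The same
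argument applies to \(\fE^\bullet\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that
\begin{equation}\label{eq:final}
 \freeze_S\Sigma\ \sim_S\ \Sigma_\times .
\end{equation}
The two seeds have the same mutable vertices, frozen vertices and multipliers. Their
variables at \(T\) agree by Proposition~\ref{prop:variables}. For a string \(\ell\),
Proposition~\ref{prop:sweep} gives
\(A_\ell=A_\ell^\times\prod_{\sigma\in T}A_\sigma^{n_\sigma}\) with integers
\(n_\sigma\). Let \(\sigma\in T\setminus S\); we show that \(n_\sigma=0\).

If a Laurent monomial in the variables of \(\Sigma\) is regular on \(Y^\circ\), then its
product with a power of \(A_S\) is regular on \(Y\). By Lemma~\ref{lem:monomial}, its
exponent at \(\sigma\) is nonnegative. Applied to \(A_\ell^\times\), this gives
\(n_\sigma\le0\). It also shows that \(A_\sigma\) is not invertible in
\(\cO(Y^\circ)=\cU(\Sigma_\times)\). Since \(A_\ell\in\cO(Y^\circ)\),
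Lemma~\ref{lem:monomial} for \(\Sigma_\times\) gives \(n_\sigma\ge0\). This proves
condition (a) of Definition~\ref{def:equiv}. Condition (b) follows from
\eqref{eq:forms} and Proposition~\ref{prop:weave}(2), because the \(\varpi_i(a_0)\) and
\(\varpi_i(b_0)\) are the frozen variables of \(\Sigma\). So \eqref{eq:final} holds.

By Lemma~\ref{lem:equiv}, \(\Split\) is a quasi-cluster isomorphism, and
\eqref{eq:product} gives (1). Since \(\cA(\Sigma)=\cO(Y)\), assertion (2) follows from
(1) and Lemma~\ref{lem:stratum}.

It remains to prove the last sentence of (3). For \(\sigma\in T\setminus S\), the
monomial \(X_\sigma\) is the same in both seeds of \eqref{eq:final}. In
\(\Sigma_\times\) it involves only variables indexed by \(T\), and these are common to
both seeds. So the two exchange relations at \(\sigma\) coincide. After mutation at
\(\sigma\), the seeds again have the same variables at \(T\) and are again related by
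\(\sim_S\). By induction, every cluster variable of \(X(p)\) or \(X(q^{\op})\) pulls
back to a cluster variable of \(\freeze_S\Sigma\).
\end{proof}

\section{An example}

Let \(G=\mathrm{SL}_2\), \(\bp=111\) and \(\bq=\varnothing\). In normal form, use the
coordinates \(y_1,y_2,y_3\) of (F2), and put \(c:=\varpi_1(a_0)\). The Shen--Weng
variables are
\[
 A_0=c,\qquad A_1=cy_1,\qquad A_2=c(y_1y_2-1),\qquad A_3=c(y_1y_2y_3-y_1-y_3).
\]
Let \(\sigma\) contract the first two letters, and let \(\tau\) contract the two that
remain. Then \(z_\sigma=y_2\) and \(z_\tau=y_2(y_2y_3-1)\). The two mutations give
\[
 A_\sigma=\frac{A_0+A_2}{A_1}=y_2,\qquad
 A_\tau=\frac{A_0+A_\sigma A_3}{A_2}=y_2y_3-1 .
\]
We have \(\kappa_\sigma=\alpha_1^\vee(z_\sigma)^{-1}\) and
\(\kappa_\tau=\alpha_1^\vee(z_\tau)\). Hence \(\eta_\fW=\alpha_1^\vee(A_\tau)\), and
\(S=\{\tau\}\). The string variables of \(\Sigma_\times\) are \(A_0\) and
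\(A_3/A_\tau\), and \eqref{eq:forms} reads
\[
 \omega_\Sigma
 =\underbrace{\dlog(A_3/A_\tau)\wedge\dlog A_0}_{\Conf(1,\varnothing)}
 +\underbrace{\dlog A_\tau\wedge\dlog A_\sigma}_{X(111)}
 +\underbrace{\dlog A_\tau\wedge\dlog A_3}_{\{\eta_\fW,\,b_0\}} .
\]
This is the form of the quiver with arrows \(3\to0\to\tau\to3\) and \(\tau\to\sigma\).
Mutating \(3\to2\to1\to0\) at \(1\) and then at \(2\) gives the same quiver.

\begin{thebibliography}{CGGLSS25}

\bibitem[BFZ05]{BFZ}
A.~Berenstein, S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras III: Upper bounds and double Bruhat cells},
Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[CGGLSS25]{CGGLSS}
R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental,
\emph{Cluster structures on braid varieties},
J. Amer. Math. Soc. \textbf{38} (2025), 369--479.

\bibitem[CGGS24]{CGGS}
R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental,
\emph{Algebraic weaves and braid varieties},
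Amer. J. Math. \textbf{146} (2024), 1469--1576.

\bibitem[CGGSSS25]{CGGSSS}
R.~Casals, P.~Galashin, M.~Gorsky, L.~Shen, M.~Sherman-Bennett and J.~Simental,
\emph{Comparing cluster algebras on braid varieties}, arXiv:2508.03816.

\bibitem[FG09]{FG}
V.~Fock and A.~Goncharov,
\emph{Cluster ensembles, quantization and the dilogarithm},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 865--930.

\bibitem[Fra16]{Fra}
C.~Fraser, \emph{Quasi-homomorphisms of cluster algebras},
Adv. Appl. Math. \textbf{81} (2016), 40--77.

\bibitem[GKSS26]{GKSS}
E.~Gorsky, S.~Kim, T.~Scroggin and J.~Simental,
\emph{Splicing braid varieties}, Can. Math. Commun. \textbf{1} (2026), e4.

\bibitem[GLS13]{GLS}
C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Factorial cluster algebras},
Doc. Math. \textbf{18} (2013), 249--274.

\bibitem[GLSB26]{GLSB}
P.~Galashin, T.~Lam and M.~Sherman-Bennett,
\emph{Braid variety cluster structures, II: general type},
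Invent. Math. \textbf{243} (2026), 1079--1127.

\bibitem[GS19]{GS}
A.~Goncharov and L.~Shen,
\emph{Quantum geometry of moduli spaces of local systems and representation theory},
arXiv:1904.10491.

\bibitem[GSV05]{GSV}
M.~Gekhtman, M.~Shapiro and A.~Vainshtein,
\emph{Cluster algebras and Weil--Petersson forms},
Duke Math. J. \textbf{127} (2005), 291--311.

\bibitem[Mel19]{Mel}
A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[Miz26]{Miz}
Y.~Mizuno,
\emph{Mutation sequences along weaves and amalgamation of braid varieties},
arXiv:2609.05833.

\bibitem[Mul13]{Mul}
G.~Muller, \emph{Locally acyclic cluster algebras},
Adv. Math. \textbf{233} (2013), 207--247.

\bibitem[SW21]{SW}
L.~Shen and D.~Weng, \emph{Cluster structures on double Bott--Samelson cells},
Forum Math. Sigma \textbf{9} (2021), e66.

\end{thebibliography}

\end{document}
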